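# Stochastic evolution equations with random time-dependent domains: maximal regularity and a sharp threshold for the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear parabolic stochastic equations whose generator is adapted, has a domain depending on $(t,\omega)$, and satisfies the Acquistapace–Terreni conditions with Hölder exponent $\mu$. We show that the anticipating stochastic convolution equals an Itô integral plus a term of lower order. This gives stochastic maximal $L^p(L^q)$-regularity and extends the well-posedness theorem of Pronk and Veraar to the critical exponents. No assumption on the adjoint operators is needed if the noise has spatial regularity $\beta>\frac12-\mu$. A counterexample shows that this threshold is sharp for every $\mu\in(0,1)$.

## 1. Introduction

### 1.1 Setting

Let $X$ be a separable complex UMD space of type 2. Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $H$, with respect to a complete filtration $(\mathcal F_t)$. We write $\gamma(H,X)$ for the $\gamma$-radonifying operators. Consider
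$$dU+A(t)U\,dt=F(t,U)\,dt+B(t,U)\,dW,\qquad U(0)=u_0,\qquad t\in[0,T].\tag{1.1}$$

Put $\Sigma_\vartheta=\{z\ne0:|\arg z|<\vartheta\}$. The closed, densely defined operators $A(t)=A(t,\omega)$ always satisfy the following.

* **(A1)** There are $\vartheta<\pi/2$ and $M$ such that $\|R(z,A(t))\|\le M/(1+|z|)$ for $z\notin\Sigma_\vartheta$.
* **(A2)** There are $\mu,\nu\in(0,1]$ with $\mu+\nu>1$, and $L(\omega)<\infty$, such that for $z\notin\Sigma_\vartheta$,
$$\|A(t)R(z,A(t))(A(t)^{-1}-A(s)^{-1})\|\le L(\omega)|t-s|^\mu(1+|z|)^{-\nu}.$$
* **(A3)** $A(t)^{-1}$ is strongly $\mathcal F_t$-measurable in $\mathcal L(X)$.

Up to the sign of $A$, these are equivalent to (AT1), (AT2) and (H1) of [PV]. They yield, pathwise, an evolution family $S(t,s)$ [AT]. It is $\mathcal F_t$-measurable but in general not $\mathcal F_s$-measurable, so $\int_0^tS(t,s)G(s)\,dW(s)$ is not an Itô integral.

The *adjoint condition* says that $A(t)^*$ also satisfies (A2), with its own exponents and constant. We do not require it. We put
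$$\rho=1\ \text{ if the adjoint condition is assumed},\qquad \rho=\mu\ \text{ otherwise}.$$
In the first case $L$ denotes the larger of the two constants.

For endpoint results in $L^p$, and only for these, we assume:

* **(H)** $X=L^q(\mathcal O)$ with $2\le q<\infty$, and either $p>2$ or $p=q=2$. For some $\varphi<\pi/2$, all $A(t,\omega)$ have an $H^\infty(\Sigma_\varphi)$-calculus bounded by one constant $M_\infty$.

### 1.2 Known results

**Random operators, varying domains.** The best general result I know is the main theorem of Pronk and Veraar [PV, Theorem 5.6]. It assumes the adjoint condition. It also assumes that $A$ and $A^*$ each have an interpolation space independent of $(t,\omega)$, which is their condition (CIS). The maps $F$ and $B$ must lose strictly less than $1$ and $\frac12$ powers of $A$, respectively. Later work with their pathwise mild solutions [DHN, BSST] keeps the adjoint condition and uses constant domains. For random contractive evolution families there are maximal inequalities in $X$ [NV, Section 6].

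**Constant domains.** Stochastic maximal $L^p(L^q)$-regularity is due to van Neerven, Veraar and Weis [NVW2]. It was extended to random time-dependent operators in [NVW3], and to merely measurable time dependence by Portal and Veraar [PoV]. These results and the nonlinear theory of [AV] use a fixed domain, as does the recent paper [TH].

**Deterministic operators, varying domains.** Veraar [V, Theorem 4.3] proved stochastic maximal $L^2$-regularity in Hilbert spaces. Lorist and Veraar [LV, Section 8] extrapolated such estimates in the time exponent.

### 1.3 New results

For $\sigma\in\mathbb R$ let $\|x\|_{\sigma,t}=\|A(t)^\sigma x\|$. Let $X^t_\sigma$ be $D(A(t)^\sigma)$ if $\sigma\ge0$, and the completion of $X$ in this norm if $\sigma<0$. Write $\beta_+=\max(\beta,0)$ and $\|\cdot\|_p$ for $L^p(\Omega)$-norms.

Let $\mathbb L^p_\beta$ consist of the processes $G=A^{-\beta}g$, where $g$ is progressive with paths in $L^p(0,T;\gamma(H,X))$. It carries the topology of convergence of $g$ in probability. Call $G$ *regular* if $AG$ is a bounded progressive $\gamma(H,X)$-valued process.

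A *strong solution* of the linear problem is a continuous adapted process $U$ such that almost surely $AU\in L^1(0,T;X)$ and
$$U(t)+\int_0^tA(s)U(s)\,ds=\int_0^tG\,dW,\qquad t\in[0,T].\tag{1.2}$$
We measure path regularity by
$$[U]_{\alpha,\lambda}=\sup_{0\le s<t\le T}(t-s)^{-\lambda}\,\|U(t)-S(t,s)U(s)\|_{\alpha,t}.$$

**Theorem 1.** *Let $\frac12-\rho<\beta<1$.*

*(a) For regular $G$, (1.2) has a unique strong solution $U=S\diamond G$. This map has a unique continuous extension $\mathbb L^2_\beta\to L^0(\Omega;L^2(0,T;X))$.*

*Now let $L$ be bounded, $2\le p<\infty$, $\beta_+\le\alpha\le1$, and $g=A^\beta G$.*

*(b) There is $\varepsilon>0$ such that for all regular $G$ and all $t$,*
$$\Big\|A(t)^\alpha U(t)-\int_0^tA(s)^{\alpha}e^{-(t-s)A(s)}G(s)\,dW(s)\Big\|_p\le C\Big(\int_0^t(t-s)^{2(\beta-\alpha+\varepsilon)}\|g(s)\|_p^2\,ds\Big)^{1/2}.$$

*(c) If $\alpha<\beta+\frac12$, or if $\alpha=\beta+\frac12$ and (H) holds, then*
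$$\|A^\alpha U\|_{L^p(\Omega\times(0,T);X)}\le C\|g\|_{L^p(\Omega\times(0,T);\gamma(H,X))}.$$

*(d) If $\lambda>0$ and $\alpha+\lambda<\beta+\frac12-\frac1p$, then $U$ has a continuous version, and $\|[U]_{\alpha,\lambda}\|_p$ obeys the same bound.*

*For unbounded $L$ and $G\in\mathbb L^p_\beta$, the path regularity in (c) and (d) holds almost surely.*

The value $\beta=\frac12$ is always allowed. So under (H), part (c) gives strong solutions with $\|AU\|_{L^p}\le C\|A^{1/2}G\|_{L^p}$ in the whole range $\mu+\nu>1$.

For (1.1), fix $2\le p<\infty$ and exponents with
$$\tfrac12-\rho<\beta<1,\qquad 0\le\theta<\rho,\qquad \beta_+\le a\le a_*:=\min\{1-\theta,\ \beta+\tfrac12\}.$$
Let $F(t,\omega,\cdot):X_a^t\to X^t_{-\theta}$ and $B(t,\omega,\cdot):X_a^t\to\gamma(H,X^t_\beta)$ satisfy
$$\begin{aligned}\|F(t,x)-F(t,y)\|_{-\theta,t}&\le L_F\|x-y\|_{a,t}+L_0\|x-y\|,\\ \|B(t,x)-B(t,y)\|_{\gamma(H,X_\beta^t)}&\le L_B\|x-y\|_{a,t}+L_0\|x-y\|.\end{aligned}$$
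For each $y\in X$, assume that $A^{-\theta}F(\cdot,A^{-a}y)$ and $A^\beta B(\cdot,A^{-a}y)$ are progressive with paths in $L^p(0,T)$. Let $u_0$ be $\mathcal F_0$-measurable, with $u_0\in X^0_b$ almost surely for some $b\in[0,a]$ with $b>a-\frac1p$. Write $S*F(t)=\int_0^tS(t,s)F(s)\,ds$.

**Theorem 2.** *Suppose that $a<a_*$, or that (H) holds and*
$$K\big(L_F\mathbf 1_{\{a+\theta=1\}}+L_B\mathbf 1_{\{a-\beta=1/2\}}\big)<1,$$
*where $K=K(p,q,\varphi,M_\infty)$ is the constant of Proposition 6. Then there is a unique progressive $U$ with $A^aU\in L^p(0,T;X)$ almost surely and*
$$U=S(\cdot,0)u_0+S*F(\cdot,U)+S\diamond B(\cdot,U).$$
*The process $V=U-S(\cdot,0)u_0$ has the following properties almost surely.*

*(i) If $\alpha\ge\beta_+$, $\lambda>0$ and $\alpha+\lambda<a_*-\frac1p$, then $V$ is continuous and $[V]_{\alpha,\lambda}<\infty$.*

*(ii) Under (H), $A^{a_*}V\in L^p(0,T;X)$.*

**Theorem 3.** *Let $0<\mu<1$ and $\beta=\frac12-\mu$. Let $W$ be a scalar Brownian motion. On a Hilbert space there is a family $A$ with constant domain $D$ satisfying (A1)–(A3) and (H), with exponents $\mu$ and $\nu=1$ and with bounded $L$, and there are vectors $G_n\in D$, such that*
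$$\sup_{t,\omega}\|A(t)^\beta G_n\|\to0,$$
*but the strong solutions $S\diamond G_n$ are not bounded in probability in $L^2(0,T;X)$.*

Section 6 shows that Theorem 2 contains [PV, Theorem 5.6]. The improvements are these.

1. The critical exponents $a+\theta=1$ and $a-\beta=\frac12$ are reached, and so is the endpoint regularity (ii). To my knowledge, the endpoint in Theorem 1(c) is new for random $A$ with varying domains even in Hilbert spaces, and for $q>2$ even for deterministic $A$.
2. Condition (CIS) is removed. No fixed auxiliary scale of spaces is needed.
3. The adjoint condition is removed when $\beta>\frac12-\mu$ and $\theta<\mu$, and the bound on $\beta$ is optimal. In particular, for noise with values in $X$ it can be dropped exactly when $\mu>\frac12$.

For deterministic $A$, estimate (2.1) below gives an Itô integral for all $\beta>-\min(\mu,\frac12)$. So the obstruction in Theorem 3 is caused by the randomness of $A$. Some restriction on $X$ in (H) is needed even for autonomous equations [LNVW]. The measurable time dependence allowed by [PoV] for fixed domains is not covered here.

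**Method.** We average the noise in time, as in [RV], and telescope over dyadic scales, as in Young integration [GLT]. The key point is that the norms defined by the Yosida approximations at scale $h$ are equivalent over time intervals of length $h$. An anticipating norm can therefore be replaced by an adapted one.

## 2. Two deterministic lemmas

In Sections 2–4, $L$ is bounded and all constants are deterministic. Decreasing $\nu$ if necessary, we assume $\nu<1$, and we put $\kappa=\mu+\nu-1>0$.

We use the following facts, collected in [PV, Theorem 2.2, Proposition 2.4, Lemmas 2.6 and 2.7]. The family $S$ is strongly continuous and jointly measurable, $S(t,s)$ is $\mathcal F_t$-measurable, and $\partial_tS(t,s)=-A(t)S(t,s)$ for $t>s$. Moreover,
$$\|A(t)^\alpha S(t,s)A(s)^{-\sigma}\|\le C(t-s)^{\sigma-\alpha},\qquad 0\le\alpha\le1,\quad-\rho<\sigma\le\alpha.\tag{2.1}$$
For $\sigma<0$, split at the midpoint and use the cited bound $\|S(t,s)A(s)^{-\sigma}\|\le C(t-s)^\sigma$.

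Since $X$ is UMD of type 2, for progressive $\Phi$ and $p\ge2$ we have [NVW1]
$$\Big\|\int\Phi\,dW\Big\|_p\le C\Big(\int\|\Phi(s)\|_p^2\,ds\Big)^{1/2}.\tag{2.2}$$

For $0<h\le T$ put
$$P_h(t)=(1+hA(t))^{-1},\qquad A_h(t)=A(t)P_h(t).$$
Then $A_h^{-1}=A^{-1}+h$, $P_h=1-hA_h$ and $P_h-P_{2h}=hA_hP_{2h}$. The operators $(1+hA)P_{2h}$ are uniformly bounded. Standard sectorial calculus [Ha] gives $A_h^\sigma=A^\sigma P_h^\sigma$ and, for $0\le u\le v$,
$$\|A^uP_h^v\|+\|A^ue^{-hA}\|\le Ch^{-u},\qquad\|(1+hA)^ux\|\le C(\|x\|+h^u\|A^ux\|).\tag{2.3}$$
All bounded functions of $A(t)$ used below are adapted, by their resolvent representations.

**Lemma 4.** *If $-\rho<\sigma<1$ and $|r-s|\le h$, then $\|A_h(r)^\sigma A_h(s)^{-\sigma}\|\le C$.*

*Proof.* For $\xi>0$ put $\xi'=\xi/(1+\xi h)$ and
$$Q_s=A_h(s)(\xi+A_h(s))^{-1}=(1+\xi h+\xi A(s)^{-1})^{-1}=\frac{A(s)(\xi'+A(s))^{-1}}{1+\xi h}.$$
Then $Q_r-Q_s=\xi Q_r(A(s)^{-1}-A(r)^{-1})Q_s$. Since $(1+\xi')^{-\nu}\le(\xi')^{\mu-1}$, (A2) gives
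$$\|(Q_r-Q_s)x\|\le C\Big(\frac{\xi h}{1+\xi h}\Big)^\mu\|Q_sx\|.$$
Also $\|Q_s\|\le C/(1+\xi h)$ and $\|(\xi+A_h(s))^{-1}\|\le C/\xi$.

Let $0<\sigma<1$. The moment inequality gives $\|Q_sA_h(s)^{-\sigma}\|\le C\xi^{-\sigma}(1+\xi h)^{\sigma-1}$. From $A_h(s)^\sigma=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\xi^{\sigma-1}Q_s\,d\xi$ we get
$$\|(A_h(r)^\sigma-A_h(s)^\sigma)A_h(s)^{-\sigma}\|\le C\int_0^\infty\Big(\frac u{1+u}\Big)^\mu(1+u)^{\sigma-1}\frac{du}u<\infty.$$

Let $-\mu<\sigma<0$. From $A_h(s)^\sigma=\frac{\sin\pi|\sigma|}{\pi}\int_0^\infty\xi^{\sigma-1}(1-Q_s)\,d\xi$ we get
$$\|A_h(r)^\sigma-A_h(s)^\sigma\|\le Ch^{-\sigma}\int_0^\infty u^{\sigma}\Big(\frac u{1+u}\Big)^\mu\frac{du}u\le Ch^{-\sigma}.$$
Now use $\|A_h(s)^{-\sigma}\|\le Ch^\sigma$.

Under the adjoint condition, the range $-1<\sigma<0$ follows by applying the first case to $A^*$ and taking adjoints. ∎

**Lemma 5.** *Let $0\le\alpha\le1$ and $0\le\sigma<\min\{1,\alpha+1-\nu\}$.*

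*(i) For $\tau>0$,*
$$\|(A(r)^\alpha e^{-\tau A(r)}-A(s)^\alpha e^{-\tau A(s)})A(s)^{-\sigma}\|\le C|r-s|^\mu\tau^{\nu-1+\sigma-\alpha}.$$

*(ii) If $\sigma>0$, then*
$$\|(A(t)^\alpha S(t,s)-A(s)^\alpha e^{-(t-s)A(s)})A(s)^{-\sigma}\|\le C(t-s)^{\kappa+\sigma-\alpha}.$$

*(iii) If $w\in W^{1,1}(s,t_1;X)$, $w'=-Aw$ almost everywhere, and $w(s)\in D(A(s))$, then $w(t)=S(t,s)w(s)$.*

*Proof.* (i) We have
$$R(z,A(r))-R(z,A(s))=A(r)R(z,A(r))\,(A(s)^{-1}-A(r)^{-1})\,A(s)R(z,A(s)).$$
Multiplied by $A(s)^{-\sigma}$ on the right, this has norm at most $C|r-s|^\mu|z|^{-\nu-\sigma}$. Integrate against $z^\alpha e^{-\tau z}$ over $\partial\Sigma_\vartheta$.

(ii) Let $w\in W^{1,1}$ satisfy $w'=-Aw$. Differentiating $r\mapsto e^{-(t-r)A(t)}w(r)$ gives
$$w(t)-e^{-(t-s)A(t)}w(s)=\int_s^tA(t)e^{-(t-r)A(t)}(A(r)^{-1}-A(t)^{-1})A(r)w(r)\,dr.$$
By the Cauchy integral and (A2), the operator $A(t)^{1+\alpha}e^{-(t-r)A(t)}(A(r)^{-1}-A(t)^{-1})$ has norm at most $C(t-r)^{\kappa-\alpha}$. Hence
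$$\|w(t)-e^{-(t-s)A(t)}w(s)\|_{\alpha,t}\le C\int_s^t(t-r)^{\kappa-\alpha}\|A(r)w(r)\|\,dr.\tag{2.4}$$
Take $w=S(\cdot,s)A(s)^{-\sigma}x$, for which $\|A(r)w(r)\|\le C(r-s)^{\sigma-1}\|x\|$. Then apply (i).

(iii) Subtracting $S(\cdot,s)w(s)$, we may assume $w(s)=0$. Then (2.4) with $\alpha=1$ and the singular Gronwall lemma give $Aw=0$. ∎

## 3. Strong solutions and proof of Theorem 1(b)

Let $G$ be regular, and let $\alpha,\beta,p,g$ be as in Theorem 1. Since $\frac12-\rho<\beta<1$, we can choose
$$\eta\in(0,\rho)\quad\text{with}\quad \tfrac12<\beta+\eta<1.$$
Put $\delta=\beta+\eta-\frac12>0$. For $h\in\{2^{-n}T:n\ge0\}$ write $r_-=\max(r-h,0)$, and define
$$Z_h(r)=\frac1h\int_{r_-}^rP_hG\,dW,\qquad\tilde Z_h(r)=\frac1h\int_{r_-}^rP_{2h}G\,dW,$$
$$U_h(t)=\int_0^tS(t,r)P_h(r)Z_h(r)\,dr,\qquad N_h(r)=\Big(\frac1h\int_{r_-}^r\|g(s)\|_p^2\,ds\Big)^{1/2}.$$
All these processes are adapted.

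### Step 1. Anticipating norms of the averages

We claim that
$$\|A_h(r)^\sigma Z(r)\|_p\le Ch^{\beta-\sigma-1/2}N_h(r)\tag{3.1}$$
in two cases:

* $Z\in\{Z_h,\tilde Z_h\}$ and $\beta\le\sigma<1$;
* $Z=Z_h-\tilde Z_h$ and $\sigma=-\eta$.

By Lemma 4 we may replace $A_h(r)^\sigma$ by $A_h(r_-)^\sigma$. This operator is $\mathcal F_{r_-}$-measurable, so it can be moved inside the Itô integral. Apply (2.2), and use Lemma 4 again to replace $A_h(r_-)^\sigma$ by $A_h(s)^\sigma$. The first case now follows from
$$\|A_h(s)^\sigma P_j(s)A(s)^{-\beta}\|\le Ch^{\beta-\sigma},\qquad j\in\{h,2h\},\quad\beta\le\sigma<1,\tag{3.2}$$
which is a consequence of (2.3). For the second case use also $A_h^{-\eta}(P_h-P_{2h})=hA_h^{1-\eta}P_{2h}$.

### Step 2. Comparison of consecutive scales

For $h\le T/2$ we prove
$$\|A(t)^\alpha(U_h-U_{2h})(t)\|_p\le Ch^\delta\int_0^t(t-r+h)^{-\alpha-\eta}N_h(r)\,dr.\tag{3.3}$$
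Put $k(r)=A(t)^\alpha S(t,r)$ and $k_h(r)=k(r)P_h(r)$ for $r<t$, and let both vanish for $r\ge t$. We have $Z_{2h}(r)=\frac12(\tilde Z_h(r)+\tilde Z_h(r-h))$, where $\tilde Z_h=0$ at negative times. Hence $A(t)^\alpha(U_h-U_{2h})(t)=\int_0^t\Delta(r)\,dr$, with
$$\Delta(r)=k_h(r)Z_h(r)-\frac12\sum_{r'\in\{r,r+h\}}k_{2h}(r')\tilde Z_h(r).$$
Let $d=t-r+h$. It suffices to show $\|\Delta(r)\|_p\le Ch^\delta d^{-\alpha-\eta}N_h(r)$.

*Case $t-r\le2h$.* Let $j\in\{h,2h\}$ and $r'\in\{r,r+h\}$ with $r'<t$. By (2.1), Lemma 4 and (2.3),
$$\|k_j(r')A_h(r)^{-\beta}\|\le C\|A(r')^{\alpha-\beta}P_h(r')^{1-\beta}\|\le Ch^{\beta-\alpha}.$$
Apply (3.1) with $\sigma=\beta$ to each term of $\Delta(r)$, and note that $h\le d\le3h$.

*Case $t-r>2h$.* Write
$$\Delta(r)=k_h(r)(Z_h-\tilde Z_h)(r)+\frac12\sum_{r'}(k_h(r)-k_{2h}(r'))\tilde Z_h(r).$$
Here $t-r'\ge d/3$. So (2.1) and Lemma 4 give
$$\|k(r')A_h(u)^\eta\|\le Cd^{-\alpha-\eta},\qquad u\in[r,r+h].\tag{3.4}$$
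Together with (3.1) for $\sigma=-\eta$, this bounds the first term.

For the sum we use (3.1) with $\sigma=1-\eta$. It then remains to prove
$$\|(k_h(r)-k_{2h}(r'))A_h(r)^{\eta-1}\|\le Ch\,d^{-\alpha-\eta}.\tag{3.5}$$
Now $k_h(r)-k_{2h}(r')=k(r')[S(r',r)P_h(r)-P_{2h}(r')]$, and the bracket equals
$$-\int_r^{r'}A(u)S(u,r)P_h(r)\,du-hA_h(r)+2hA_{2h}(r').$$
The last two terms contribute at most the right side of (3.5), by (3.4) and Lemma 4. For the integrand,
$$A(u)S(u,r)P_h(r)A_h(r)^{\eta-1}=A_h(u)^\eta\cdot(1+hA(u))^\eta A(u)^{1-\eta}S(u,r)A(r)^{\eta-1}P_h(r)^\eta.$$
By (2.3) and (2.1), the factor after the dot has norm at most
$$C\|A(u)^{1-\eta}S(u,r)A(r)^{\eta-1}\|+Ch^\eta\|A(u)S(u,r)A(r)^{-1}\|\,\|A_h(r)^\eta\|\le C.$$
So (3.4) gives (3.5), and (3.3) follows.

### Step 3. The strong solution

Since $G$ is regular, we may use (3.3) with $\alpha=1$ and $\beta=\frac34$. This gives
$$\sup_t\|A(t)(U_h-U_{2h})(t)\|_p\le C_Gh^{1/4}.\tag{3.6}$$
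Thus, as $h\to0$, $A(t)U_h(t)$ converges almost surely for each $t$, and in $L^p(\Omega;X)$ uniformly in $t$. Write the limit as $A(t)U(t)$, with $U$ progressive.

Since $\|A(u)S(u,r)P_h(r)\|\le C/h$, Fubini's theorem gives
$$U_h(t)+\int_0^tAU_h\,dr=\int_0^tZ_h\,dr-\int_0^thA_hZ_h\,dr.$$
By (3.1), $\|hA_hZ_h(r)\|_p\le Ch^{3/4}\|A_h^{3/4}Z_h(r)\|_p\le C_Gh^{1/4}$. Also
$$\int_0^tZ_h\,dr=\int_0^t\min\Big(1,\frac{t-s}h\Big)P_h(s)G(s)\,dW(s)\longrightarrow\int_0^tG\,dW.$$
So (1.2) holds almost surely for each $t$. This identity supplies a continuous modification of $U$, which is a strong solution. It is unique by Lemma 5(iii).

We also record that
$$A(t)\,S\diamond(\mathbf 1_{(t-\ell,t]}G)(t)\to0\quad\text{in }L^p(\Omega;X)\text{ as }\ell\to0.\tag{3.7}$$
Indeed, each term of the telescoping series for this process tends to zero, and (3.6) gives a summable majorant independent of $\ell$.

### Step 4. Noise supported at distance $\ell$ from $t$

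Return to general $\alpha,\beta$. Suppose that $G$ is supported in $I=(t-2\ell,t-\ell]\subset[0,t]$, and put $N=(\int_I\|g(s)\|_p^2\,ds)^{1/2}$. Let $h\le\ell/2$.

Both $Z_h(r)$ and $N_h(r)$ vanish unless $\ell/2\le t-r\le2\ell$. By Cauchy–Schwarz, $\int N_h\,dr\le C\ell^{1/2}N$. Summing (3.3) over the scales below $h$ gives
$$\|A(t)^\alpha(U-U_h)(t)\|_p\le C(h/\ell)^\delta\,\ell^{\beta-\alpha}N.\tag{3.8}$$

Choose $\sigma$ with $\beta_+<\sigma<\min\{1,\beta+\frac12,\alpha+1-\nu\}$. Put $E(r,s)=A(s)^\alpha e^{-(t-r)A(s)}$. For $r$ as above and $s\in[r_-,r]$, we claim
$$\|(k_h(r)-E(r,s))A_h(r)^{-\sigma}\|\le C\ell^{\sigma-\alpha}(\ell^\kappa+h/\ell).\tag{3.9}$$
To see this, write
$$k_h(r)-E(r,s)=(k(r)-E(r,r))P_h(r)-hE(r,r)A_h(r)+(E(r,r)-E(r,s)).$$

* For the first term use $P_hA_h^{-\sigma}=A^{-\sigma}P_h^{1-\sigma}$ and Lemma 5(ii).
* The second term contributes at most $Ch\ell^{\sigma-\alpha-1}$, by (2.3).
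* For the third use $A_h^{-\sigma}=A^{-\sigma}P_h^{1-\sigma}+hA_h^{1-\sigma}$ and Lemma 5(i), with exponents $\sigma$ and $0$. It contributes at most $Ch^\mu\ell^{\nu-1-\alpha}(\ell^\sigma+h^\sigma)\le C\ell^{\kappa+\sigma-\alpha}$.

This proves (3.9). Since $E(r,r_-)$ is $\mathcal F_{r_-}$-measurable,
$$\begin{aligned}&k_h(r)Z_h(r)-\frac1h\int_{r_-}^rE(r,s)P_h(s)G(s)\,dW(s)\\&\qquad=(k_h(r)-E(r,r_-))Z_h(r)+\frac1h\int_{r_-}^r(E(r,r_-)-E(r,s))P_h(s)G(s)\,dW(s).\end{aligned}$$
Estimate the first term on the right by (3.9) and (3.1). Estimate the second by (2.2), (3.9) applied twice, Lemma 4 and (3.2). Each has $L^p(\Omega)$-norm at most
$$C\ell^{\sigma-\alpha}(\ell^\kappa+h/\ell)\,h^{\beta-\sigma-1/2}N_h(r).$$

Integrate in $r$ and use the stochastic Fubini theorem. With $\bar E(s)=h^{-1}\int_s^{s+h}E(r,s)P_h(s)\,dr$, we obtain
$$\Big\|A(t)^\alpha U_h(t)-\int_I\bar EG\,dW\Big\|_p\le C(\ell^\kappa+h/\ell)(\ell/h)^{\sigma-\beta+1/2}\,\ell^{\beta-\alpha}N.$$
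By (2.3), $\|(\bar E(s)-E(s,s))A(s)^{-\beta}\|\le Ch\ell^{\beta-\alpha-1}$. Combining these bounds with (3.8), and using $0<\sigma-\beta<\frac12$,
$$\Big\|A(t)^\alpha U(t)-\int_IE(s,s)G(s)\,dW(s)\Big\|_p\le C\Big[\Big(\frac h\ell\Big)^\delta+\Big(\frac h\ell\Big)^{\frac12+\beta-\sigma}+\ell^\kappa\frac\ell h\Big]\ell^{\beta-\alpha}N.$$
Let $h$ be the largest dyadic scale not exceeding $\frac\ell2(\ell/T)^{\kappa/2}$. Then the bracket is at most $C\ell^{2\varepsilon}$, for some $\varepsilon>0$ depending only on the exponents.

### Step 5. Summation

For general regular $G$, apply Step 4 with $\ell=\ell_n=2^{-n}t$, $n\ge1$. The corresponding intervals $I_n$ tile $(0,t)$. By linearity and (3.7), the left side in Theorem 1(b) is at most
$$C\sum_n\ell_n^{\varepsilon}\Big(\int_{I_n}(t-s)^{2(\beta-\alpha+\varepsilon)}\|g(s)\|_p^2\,ds\Big)^{1/2}.$$
Cauchy–Schwarz proves (b). ∎

With (2.2) and (2.3), part (b) gives, for regular $G$,
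$$\|A(t)^\alpha U(t)\|_p\le C\Big(\int_0^t(t-s)^{2(\beta-\alpha)}\|g(s)\|_p^2\,ds\Big)^{1/2}.\tag{3.10}$$

## 4. Maximal regularity

For $m\ge0$ let $\|u\|_{(m)}$ be the $L^p(\Omega\times(0,T))$-norm of $e^{-mt}u(t)$.

**Proposition 6.** *Let $0\le\alpha\le1$, $\frac12-\rho<\beta<1$ and $0\le\theta<\rho$. In the cases of equality $\alpha=\beta+\frac12$ and $\alpha=1-\theta$ below, assume (H). There are $K=K(p,q,\varphi,M_\infty)$ and finite numbers $\epsilon_m$, with $\epsilon_m\to0$ as $m\to\infty$, such that the following hold.*

*(i) If $\beta_+\le\alpha\le\beta+\frac12$ and $G$ is regular, then*
$$\|A^\alpha S\diamond G\|_{(m)}\le(K\mathbf 1_{\{\alpha=\beta+1/2\}}+\epsilon_m)\|A^\beta G\|_{(m)}.$$

*(ii) If $\alpha\le1-\theta$, then*
$$\|A^\alpha S*F\|_{(m)}\le(K\mathbf 1_{\{\alpha=1-\theta\}}+\epsilon_m)\|A^{-\theta}F\|_{(m)}.$$

For $\alpha=1$, boundedness in (ii) is known [PS]. The use of the maximal function in (i) follows [NVW2].

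*Proof.* Away from the endpoints, the claims follow from (3.10), (2.1) and Young's inequality. This is because $\int_0^T\tau^{c-1}e^{-m\tau}\,d\tau\to0$ for every $c>0$.

*Square functions.* Assume (H), and identify $\gamma(H,L^q)$ with a Hilbert space valued $L^q$-space. Let $\psi(z)=z^{1/2}e^{-z}$ and $\psi_1(z)=z\psi'(z)$. For a function $g$ and $j\in\mathbb Z$ define, pointwise on $\mathcal O$,
$$g_j(s)=\Big(\int_{2^j}^{2^{j+1}}\big(|\psi(\tau A(s))g(s)|^2+|\psi_1(\tau A(s))g(s)|^2\big)\frac{d\tau}\tau\Big)^{1/2}.$$
Then
$$|\psi(\tau A(s))g(s)|\le Cg_j(s)\ \text{ for }\tau\in[2^j,2^{j+1}],\qquad\Big\|\Big(\sum_jg_j(s)^2\Big)^{1/2}\Big\|_{L^q}\le C\|g(s)\|.\tag{4.1}$$
The first inequality is the fundamental theorem of calculus in $\tau$. The second is the square function estimate implied by a bounded $H^\infty$-calculus on $L^q$, $1<q<\infty$ [CDMY]. It extends to Hilbert space valued functions by Gaussian randomisation. The constants depend only on $q,\varphi,M_\infty$.

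Let $\mathcal M$ be the Hardy–Littlewood maximal operator in time, acting pointwise in the other variables. For $1<p_1,q_1<\infty$ it is bounded on $L^{p_1}(\mathbb R;L^{q_1})$ and on $L^{p_1}(\mathbb R;L^{q_1}(\ell^2))$ [RdF]. By the scalar theorem it is also bounded on $L^{p_1}(\mathbb R;L^\infty)$ for $1<p_1\le\infty$.

*The endpoint in (i).* By Young's inequality, the remainder in Theorem 1(b) contributes $\epsilon_m$. By the Itô isomorphism [NVW1], the $L^p(\Omega)$-norm of the Itô integral in (b) is comparable to $\|\Theta(t)^{1/2}\|_{L^p(\Omega;L^q)}$, where
$$\Theta(t)=\int_0^t|\psi((t-s)A(s))g(s)|^2\frac{ds}{t-s}\le C\sum_j2^{-j}\int_{t-2^{j+1}}^tg_j(s)^2\,ds.$$
Fix $\omega$, and let $v\ge0$ have norm one in $L^{(p/2)'}(0,T;L^{(q/2)'})$. By Fubini's theorem and (4.1),
$$\int_0^T\!\!\int_{\mathcal O}\Theta\,v\le C\int_0^T\!\!\int_{\mathcal O}\Big(\sum_jg_j^2\Big)\mathcal Mv\le C\|g\|^2_{L^p(0,T;\gamma(H,L^q))}.$$
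This bounds the Itô integral for $m=0$. The same constant works for every $m$, since $e^{-mt}\le e^{-ms}$ for $s\le t$.

*The endpoint in (ii).* Let $\ell=t-s$ and $\mathcal E=A(t)^\alpha S(t,s)-A(s)^\alpha e^{-\ell A(s)}$. Choose $\sigma\in(0,1-\nu)$ and $\eta\in(\theta,\rho)$. By Lemma 5(ii) and (2.1), with $A=A(s)$ and $h=\ell^{1+\kappa/4}$,
$$\begin{aligned}\|\mathcal EA^\theta\|&\le\|\mathcal EA^{-\sigma}\|\,\|A^{\sigma+\theta}e^{-hA}\|+\|\mathcal EA^\eta\|\,\|A^{\theta-\eta}(1-e^{-hA})\|\\&\le C\ell^{-1}\big(\ell^\kappa(\ell/h)^{\sigma+\theta}+(h/\ell)^{\eta-\theta}\big)\le C\ell^{c-1}\end{aligned}$$
for some $c\in(0,\kappa)$. With $\tau=\ell/2$ we have $A(s)e^{-\ell A(s)}=\tau^{-1}\psi(\tau A(s))^2$. So Lemma 5(i) gives
$$A(t)^\alpha S(t,s)A(s)^\theta=\tau^{-1}\psi(\tau A(t))\psi(\tau A(s))+O(\ell^{c-1}).$$
The error contributes $\epsilon_m$.

For the main term put $f=A^{-\theta}F$. By density we may assume that $Af$ is bounded, so that the integrals converge absolutely. Fix $\omega$ and $v\in L^{p'}(0,T;L^{q'})$. Define $f_j$ as above, and define $v_j$ in the same way with $A(t)^*$, which has the same $H^\infty$-bound. By (4.1), the pairing of the main term with $v$ is at most
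$$C\int_0^T\!\!\int_{\mathcal O}\sum_j(\mathcal Mf_j)\,v_j\le C\|(\mathcal Mf_j)_j\|_{L^p(L^q(\ell^2))}\|(v_j)_j\|_{L^{p'}(L^{q'}(\ell^2))}\le C\|f\|_{L^p(L^q)}\|v\|_{L^{p'}(L^{q'})}.$$
The weight is handled as before. ∎

## 5. Completion of the proof of Theorem 1

**Extension for bounded $L$.** The processes $g_n=e^{-A/n}g\mathbf 1_{\{\|g\|\le n\}}$ converge to $g$, and $A^{-\beta}g_n$ is regular. Since $\beta_+<\beta+\frac12$, Proposition 6 extends $S\diamond G$ to all progressive $g\in L^2(\Omega\times(0,T);\gamma(H,X))$. It also proves (c).

**Proof of (d).** Let $G$ be regular and put $D(s,t)=U(t)-S(t,s)U(s)$. For fixed $s$, Step 3 shows that $U(s)\in D(A(s))$ almost surely. Lemma 5(iii), applied to $S\diamond(\mathbf 1_{[0,s]}G)$, gives $D(s,t)=S\diamond(\mathbf 1_{(s,T]}G)(t)$.

Put $\chi=\beta-\alpha+\frac12-\frac1p>\lambda$. By (3.10) and Hölder's inequality,
$$\mathbb E\|D(s,t)\|_{\alpha,t}^p\le C(t-s)^{\chi p}\,\mathbb E\int_s^t\|g\|^p\,dr.$$
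Let $\xi_n$ be the maximum of $\|D(s,t)\|_{\alpha,t}$ over the dyadic intervals $[s,t]$ of length $2^{-n}T$. Summing over these intervals gives $\|\xi_n\|_p\le C2^{-n\chi}\|g\|_{(0)}$.

An interval $[s,t]$ with dyadic endpoints splits into dyadic intervals $[t_i,t_{i+1}]$, with at most two of each length. Moreover $D(s,t)=\sum_iS(t,t_{i+1})D(t_i,t_{i+1})$. So by (2.1),
$$\|D(s,t)\|_{\alpha,t}\le C\sum_{2^{-n}T\le t-s}\xi_n\le C(t-s)^\lambda\sum_n2^{n\lambda}\xi_n.$$
The function $(t,x)\mapsto\|x\|_{\alpha,t}\in[0,\infty]$ is lower semicontinuous, because $X$ is reflexive and $A(\cdot)^{-\alpha}$ is norm continuous. Hence the bound holds for all $s<t$.

This proves (d) for regular $G$. Since $[U]_{\alpha,\lambda}$ controls $\sup_t\|U(t)\|$, the general case follows by density and lower semicontinuity.

**Locality.** Call $\tau$ optional if $\{\tau<t\}\in\mathcal F_t$ for all $t$. If two pairs $(A,g)$ agree on $[0,\tau]$, then so do their convolutions. For regular data this follows from the local property of the Itô integral and Lemma 5(iii). In general, use the approximations $g_n$ above.

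**Unbounded $L$.** Let $\Lambda(t)$ be the best constant in (A2) on $[0,t]$, including the adjoint condition if it is assumed. By norm continuity of the resolvents, $\Lambda(t)$ is a supremum over rational times smaller than $t$ and countably many $z$. So $\Lambda$ is adapted, nondecreasing and left-continuous, with $\Lambda(0)=0$ and $\Lambda(T)\le L$. Put
$$\tau_n=T\wedge\inf\{t:\Lambda(t)>n\}.$$
Then $\tau_n$ is optional, $\Lambda(\tau_n)\le n$, and for each $\omega$ we have $\tau_n=T$ for large $n$. The family $A(t\wedge\tau_n)$ satisfies our assumptions with $L\le n$. Let $S_n$ be its evolution family.

For $G\in\mathbb L^p_\beta$, let $\tau_n'$ be the minimum of $\tau_n$ and the first time that $\int_0^t\|g\|^p\,dr$ reaches $n$. Define $S\diamond G=S_n\diamond(\mathbf 1_{[0,\tau_n']}G)$ on $[0,\tau_n']$. By locality this is consistent. It gives the strong solution for regular $G$, and the path regularity in (c) and (d) carries over.

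Finally, let $G_k\to0$ in $\mathbb L^2_\beta$. Stop $G_k$ when $\int_0^t\|A^\beta G_k\|^2\,dr$ reaches $1$. The stopped data tend to zero in $L^2(\Omega\times(0,T))$, and they equal $G_k$ with probability tending to one. Applying (c) to each $S_n$ shows that $S\diamond G_k\to0$ in probability. Regular processes are dense, so the extension is unique. ∎

## 6. The semilinear equation

### Proof of Theorem 2

First suppose that $L$ is bounded, that $\|u_0\|_{b,0}\in L^p(\Omega)$, and that $A^{-\theta}F(\cdot,0)$ and $A^\beta B(\cdot,0)$ lie in $L^p(\Omega\times(0,T))$. Let $\Phi(u)$ be the right side of the solution formula. Work in the space of progressive processes with finite norm
$$|||u|||=\|A^au\|_{(m)}+R\|u\|_{(m)}.$$
Here $R=1$ if $a<a_*$, and $R=1+4KL_0$ otherwise.

By (2.1), $\|S(t,0)u_0\|_{a,t}\le Ct^{b-a}\|u_0\|_{b,0}$, which lies in $L^p$. With Proposition 6, this shows that $\Phi$ maps the space into itself.

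Let $c<1$ be the left side of the smallness condition, with $c=0$ if $a<a_*$. For $w=u-v$, Proposition 6 gives, as $m\to\infty$,
$$\|A^a(\Phi u-\Phi v)\|_{(m)}\le c\|A^aw\|_{(m)}+\tfrac R2\|w\|_{(m)}+o(1)|||w|||.$$
Using it with $\alpha=\beta_+$ in (i) and $\alpha=0$ in (ii) gives $\|\Phi u-\Phi v\|_{(m)}\le o(1)|||w|||$. So $\Phi$ is a strict contraction for large $m$.

In general, define $\tau_n$ as in Section 5, after adding to $\Lambda(t)$ the process
$$\mathbf 1_{\{t>0\}}\|u_0\|_{b,0}+\int_0^t\big(\|A^{-\theta}F(s,0)\|^p+\|A^\beta B(s,0)\|^p\big)\,ds.$$
Let $U_n$ be the fixed point of the map $\Phi_n$ for the data
$$A(\cdot\wedge\tau_n),\qquad\mathbf 1_{[0,\tau_n]}F,\qquad\mathbf 1_{[0,\tau_n]}B,\qquad u_0\mathbf 1_{\{\|u_0\|_{b,0}\le n\}}.$$

Suppose that $U^1,U^2$ solve the equation on $[0,\tau]$, where $\tau\le\tau_n$ is optional and $u^i=\mathbf 1_{[0,\tau]}U^i$ have finite norm. By locality,
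$$u^1-u^2=\mathbf 1_{[0,\tau]}(\Phi_nu^1-\Phi_nu^2).$$
The contraction estimate gives $u^1=u^2$. Thus the $U_n$ are consistent and define a solution on $[0,T]$. The same argument proves uniqueness, after stopping two solutions when $\int_0^t\|A^aU^i\|^p\,ds$ reaches $n$.

Assertion (ii) follows from Theorem 1(c) and Proposition 6(ii). For (i), use Theorem 1(d) and the pathwise bound
$$\Big\|\int_s^tS(t,r)F(r)\,dr\Big\|_{\alpha,t}\le C(\omega)(t-s)^{1-\theta-\alpha-1/p}\|A^{-\theta}F\|_{L^p(0,T;X)},$$
which follows from (2.1) and Hölder's inequality. To obtain continuity of $S*F$, take $\alpha>0$ and use $\|(S(t,s)-1)A(s)^{-\alpha}\|\le C(t-s)^\alpha$. ∎

### Theorem 2 contains the theorem of Pronk and Veraar

In [PV] the adjoint condition holds, so $\rho=1$. Their fixed spaces $\tilde E_\sigma$ satisfy, for $\sigma\ge0$ in their ranges and all $\varepsilon>0$,
$$\|x\|_{\tilde E_\sigma}\le C\|x\|_{\sigma+\varepsilon,t},\qquad\|x\|_{-\sigma-\varepsilon,t}\le C\|x\|_{\tilde E_{-\sigma}}.$$

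*The convolutions agree.* Let $G$ be regular and $J=\int_0^\cdot G\,dW$. By [PV, Lemma 2.7], $S(t,\cdot)$ is $C^1$ in operator norm on $[0,t)$. Its derivative is the bounded extension of $S(t,s)A(s)$, which has norm $O((t-s)^{-1})$. By (1.2),
$$\partial_s\big[S(t,s)(U(s)-J(s)+J(t))\big]=S(t,s)A(s)(J(t)-J(s)).$$
Since $J$ is Hölder continuous, integration gives their formula
$$U(t)=S(t,0)J(t)+\int_0^tS(t,s)A(s)(J(t)-J(s))\,ds.$$
Regular processes are dense among their integrands. Both convolutions are continuous in probability, by Theorem 1(a) and [PV, Proposition 4.1, Theorem 4.4]. So they coincide.

*The exponents.* Their maps $F:\tilde E_{a_0}\to\tilde E_{-\theta_F}$ and $B:\tilde E_{a_0}\to\gamma(H,\tilde E_{-\theta_B})$ satisfy $a_0+\theta_F<1$ and $a_0+\theta_B<\frac12$. For small $\varepsilon>0$, apply Theorem 2 with
$$a=a_0+\varepsilon,\quad\theta=\theta_F+\varepsilon,\quad\beta=-\theta_B-\varepsilon,\quad b=a_0,\quad p=\tfrac1{2\varepsilon}.$$
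By (2.1) and Theorem 1(c), every solution in their class $C([0,T];\tilde E_{a_0})$ belongs to our uniqueness class. Finally, [PV, Lemma 3.3] gives
$$\|V(t)-V(s)\|_{\tilde E_\sigma}\le C(t-s)^\lambda\Big([V]_{\sigma+\varepsilon,\lambda}+\sup_r\|V(r)\|_{\sigma+\lambda+\varepsilon,r}\Big).$$
So assertion (i) yields their Hölder regularity. Their lemma also handles the term $S(\cdot,0)u_0$.

**Example.** Take the symmetric divergence form operators with random time-dependent conormal boundary conditions of [PV, Section 6.2], where (A1)–(A3) are verified. After a shift they generate symmetric semigroups that are contractive on every $L^r$. Hence (H) holds for $q\ge2$ and $p>2$, by Cowling's theorem [C]. Complex interpolation gives $X^t_{1/2}\hookrightarrow W^{1,q}$ uniformly. Theorem 2 with $a=\frac12$ and $\beta=\theta=0$ gives solutions in $L^p(0,T;W^{1,q})$. It also allows noise depending on $\nabla U$, under a smallness condition independent of $L(\omega)$. Both lie beyond the range of [PV].

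## 7. Proof of Theorem 3

We let an off-diagonal part of $A$ correlate with the high-frequency modes of the solution. For $k\ge1$ let $\lambda_k=2^k$ and
$$O_k(t)=\int_0^te^{-\lambda_k(t-s)}\,dW(s),\qquad\zeta_k(t)=\lambda_k\int_0^te^{-\lambda_k(t-s)}\operatorname{sgn}O_k(s)\,ds.$$
Each $\zeta_k$ is adapted, bounded by $1$, and Lipschitz with constant $2\lambda_k$. Put $b_k=\lambda_k^{-\mu}\zeta_k$. Since $0<\mu<1$,
$$\|b(t)-b(s)\|_{\ell^2}^2\le4\sum_k\lambda_k^{-2\mu}\min(1,\lambda_k|t-s|)^2\le C|t-s|^{2\mu}.$$

**The operator.** Let $X=\mathbb C\oplus\ell^2$ and $\mathsf D=\operatorname{diag}(\lambda_k)$. Define
$$\mathcal T(t)(y,x)=\Big(y-\sum_kb_k(t)x_k,\ x\Big),\qquad A(t)=\mathcal T(t)(1\oplus\mathsf D)\mathcal T(t)^{-1}.$$
The domain is $\mathbb C\oplus D(\mathsf D)$, and
$$A(t)^\sigma(y,x)=\Big(y+\sum_k(1-\lambda_k^\sigma)b_k(t)x_k,\ \mathsf D^\sigma x\Big).$$

The operators $A(t)$ are uniformly similar to a self-adjoint operator bounded below by $1$. This gives (A1) and (H), and (A3) is clear. The difference $A(t)^{-1}-A(s)^{-1}$ has norm at most $C|t-s|^\mu$. Its range lies in $\mathbb C\oplus0$, where $A(t)$ is the identity. So (A2) holds with $\nu=1$ and deterministic $L$.

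**The data.** With $\beta=\frac12-\mu$ we have $\lambda_k^{-\beta}|1-\lambda_k^\beta||b_k|\le\lambda_k^{-1/2}+\lambda_k^{-\mu}$, which is square summable. Hence $\|A(t)^\beta(0,x)\|\le C\|\mathsf D^\beta x\|$. Set
$$G_n=\Big(0,\ n^{-3/4}\sum_{k=n+1}^{2n}\lambda_k^{-\beta}e_k\Big).$$
Then $G_n$ is regular and $\|A(t)^\beta G_n\|\le Cn^{-1/4}$.

**The solutions.** The strong solution has coordinates $x_k=n^{-3/4}\lambda_k^{-\beta}O_k$ for $n<k\le2n$, and $x_k=0$ otherwise. Its first coordinate solves $y'+y=\sum_k(\lambda_k-1)b_kx_k$. Since $1-\mu-\beta=\frac12$, that coordinate equals $n^{1/4}y_n$, where
$$y_n(t)=\frac1n\sum_{k=n+1}^{2n}(1-\lambda_k^{-1})\int_0^te^{-(t-r)}\lambda_k^{1/2}\zeta_k(r)O_k(r)\,dr.$$

We have $\mathbb E[O_k(r)\mid\mathcal F_s]=e^{-\lambda_k(r-s)}O_k(s)$ and $\mathbb E|O_k(s)|=\big((1-e^{-2\lambda_ks})/(\pi\lambda_k)\big)^{1/2}$. Therefore, for $r>0$,
$$\lambda_k^{1/2}\,\mathbb E[\zeta_k(r)O_k(r)]=\frac{\lambda_k}{\sqrt\pi}\int_0^re^{-2\lambda_k(r-s)}(1-e^{-2\lambda_ks})^{1/2}\,ds\longrightarrow\frac1{2\sqrt\pi}$$
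boundedly as $k\to\infty$. So $\mathbb Ey_n(t)\to(1-e^{-t})/(2\sqrt\pi)$. On the other hand $\|y_n(t)\|_2\le1$, because $\lambda_k\mathbb EO_k(r)^2\le\frac12$.

Thus $Y_n=\int_0^Ty_n\,dt$ is bounded in $L^2(\Omega)$, and its mean has a positive limit. By the Paley–Zygmund inequality there is $c>0$ with $\mathbb P(|Y_n|\ge c)\ge c$ for all large $n$. Consequently
$$\mathbb P\big(\|S\diamond G_n\|_{L^2(0,T;X)}\ge cT^{-1/2}n^{1/4}\big)\ge c$$
for all large $n$. ∎

## References

* [AT] P. Acquistapace, B. Terreni, A unified approach to abstract linear nonautonomous parabolic equations, *Rend. Sem. Mat. Univ. Padova* 78 (1987).
* [AV] A. Agresti, M. Veraar, Nonlinear parabolic stochastic evolution equations in critical spaces, Parts I and II (Part II: arXiv:2012.04448).
* [BSST] A. Blessing, T. Seitz, S. Sonner, B. Q. Tang, Pathwise mild solutions for superlinear stochastic evolution equations and their attractors, arXiv:2502.01209.
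* [C] M. Cowling, Harmonic analysis on semigroups, *Ann. of Math.* 117 (1983).
* [CDMY] M. Cowling, I. Doust, A. McIntosh, A. Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, *J. Austral. Math. Soc. Ser. A* 60 (1996).
* [DHN] G. Dhariwal, F. Huber, A. Neamţu, On the equivalence of pathwise mild and weak solutions for quasilinear SPDEs, arXiv:2008.10318.
* [GLT] M. Gubinelli, A. Lejay, S. Tindel, Young integrals and SPDEs, *Potential Anal.* 25 (2006).
* [Ha] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.
* [LNVW] E. Lorist, J. van Neerven, M. Veraar, L. Weis, Necessary conditions for deterministic and stochastic maximal regularity, arXiv:2608.20266.
* [LV] E. Lorist, M. Veraar, Singular stochastic integral operators, *Anal. PDE* 14 (2021).
* [NV] J. van Neerven, M. Veraar, Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes, arXiv:2006.06964.
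* [NVW1] J. van Neerven, M. Veraar, L. Weis, Stochastic integration in UMD Banach spaces, *Ann. Probab.* 35 (2007).
* [NVW2] J. van Neerven, M. Veraar, L. Weis, Stochastic maximal $L^p$-regularity, *Ann. Probab.* 40 (2012).
* [NVW3] J. van Neerven, M. Veraar, L. Weis, Maximal $L^p$-regularity for stochastic evolution equations, *SIAM J. Math. Anal.* 44 (2012).
* [PoV] P. Portal, M. Veraar, Stochastic maximal regularity for rough time-dependent problems, arXiv:1810.01183.
* [PS] P. Portal, Ž. Štrkalj, Pseudodifferential operators on Bochner spaces and an application, *Math. Z.* 253 (2006).
* [PV] M. Pronk, M. Veraar, A new approach to stochastic evolution equations with adapted drift, arXiv:1312.0889.
* [RdF] J. L. Rubio de Francia, Martingale and integral transforms of Banach space valued functions, Lecture Notes in Math. 1221, Springer, 1986.
* [RV] F. Russo, P. Vallois, Forward, backward and symmetric stochastic integration, *Probab. Theory Related Fields* 97 (1993).
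* [TH] L. L. Tao, J. W. He, Stochastic maximal $L^p$-regularity for non-autonomous evolution equations with fractional derivative in UMD spaces, arXiv:2609.32417.
* [V] M. Veraar, Non-autonomous stochastic evolution equations and applications to stochastic partial differential equations, arXiv:0806.4439.
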